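\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{Thm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\Mbar}{\overline{\mathcal M}}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Star}{Star}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the balancing theorem for tropical moduli maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
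Christ, He, and Tyomkin proved that a family of parameterized curves over a strictly semistable pair has a tropicalization whose moduli map is balanced. We give a simpler proof, which uses neither logarithmic geometry nor intersection theory. \'Etale locally on the base, the moduli map is the valuation of one morphism to a torus. Its quasi-harmonicity is then dual to the fact that a regular function on a proper variety is constant.
\end{abstract}

\maketitle

\section{Introduction}

Since Mikhalkin's correspondence theorem \cite{Mik05}, many applications of tropical geometry have depended on knowing which tropical curves come from algebraic ones. Christ, He, and Tyomkin approach this question by tropicalizing a whole family of curves at once. The resulting map to the tropical moduli space is balanced, and this forces its image to be large. They developed the method for one-parameter families in their solution of the Severi problem in arbitrary characteristic \cite{CHT23}, and extended it to bases of any dimension in \cite{CHT26}.

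The purpose of this note is to simplify the proof of the main result of \cite{CHT26}. The terminology is recalled in \S~\ref{sec:notation}, and the full statement is Theorem~\ref{thm:main}.

\begin{Thm}[Christ--He--Tyomkin]
A family of parameterized curves in a toric variety, with a split stable model over a strictly semistable pair, tropicalizes to a family of parameterized tropical curves over the skeleton $\Lambda$ of the pair. Let $W$ be a face of $\Lambda$ over whose interior the tropical curves are weightless and $3$-valent, apart from at most one $4$-valent vertex. Then the moduli map $\alpha\colon\Lambda\to M^{\trop}_{g,n,\nabla}$ is quasi-harmonic or locally combinatorially surjective at $W$. If $W$ has codimension one, then ``quasi-harmonic'' can be replaced by ``harmonic''.
\end{Thm}

The proof in \cite{CHT26} constructs edge lengths and vertex positions in separate steps, using Kato's theory of log-regular schemes. To obtain quasi-harmonicity, it produces the required positive weights from an auxiliary curve in the closed stratum $\overline S$ corresponding to $W$. It then verifies an identity of intersection numbers, on the base for the edges and on the total space for the vertices. The computation distinguishes vertical from horizontal boundary components and keeps track of the lengths of the strata.

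We do not construct the weights. By Farkas' lemma, it is enough to test $\alpha$ against linear forms that are constant on $\alpha(W)$. We write $\alpha$ locally as the valuation of a morphism to a torus, so that such a form comes from a function on the base. After scaling, this function restricts to a rational function on $\overline S$, whose orders along the boundary are the slopes of the form around $W$. If no slope is negative, the function has no poles and is constant. This is quasi-harmonicity. If $\overline S$ is a curve, the orders sum to zero. This is harmonicity. The auxiliary curve, the intersection numbers, and the accompanying case distinctions all disappear. The same morphism to a torus gives the tropical family, and an elementary lemma replaces the logarithmic geometry. Our geometric inputs are the definition of the skeleton, the tropicalization of a single curve, and textbook facts on stable curves.

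Several ingredients are due to others. The division into constant and non-constant moduli along $\overline S$ comes from \cite{CHT23,CHT26}. So do the use of node equations and sections along all of $\overline S$ in the first case, and of $\overline M_{0,4}$ in the second. Reading edge lengths from node equations on the moduli stack is the method of \cite{ACP15}, and logarithmic constructions of tropical families appear in \cite{CCUW,ACGS}. The statement of Lemma~\ref{lem:monomial} is known, cf.\ \cite[Proposition~2.11]{Gub07}. The harmonic case of Proposition~\ref{prop:balancing} is a variant of the slope formula of Gubler, Rabinoff, and Werner \cite{GRW16}, which also rests on the degree of a principal divisor. Related links between affine functions on a tropicalization and line bundles on strata or special fibers are studied in \cite{CG24,GJR21}. Finally, the criterion we use for positive linear relations is Stiemke's \cite{Sti15}.

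\section{Notation and terminology}\label{sec:notation}

We use the conventions of \cite[\S~2]{CHT26}. Fix a complete discretely valued field $F$ whose residue field $k$ is algebraically closed. Let $K$ be its algebraic closure, $\nu$ the valuation of $K$, and $K^0$ the valuation ring. The ring $K^0$ is henselian, and $\nu(K^\times)$ is dense in $\RR$.

\subsection{Polyhedral complexes}
All polyhedral complexes carry integral structures. Given a face $W$, let $W_i$ be the faces of which $W$ is a facet. Let $\vec e_i$ be an integral vector that points into $W_i$ and generates the lattice of $W_i$ modulo that of $W$. We write $W^\circ$ for the interior of $W$, and $\Star(W^\circ)$ for a small neighborhood of it in $W^\circ\cup\bigcup_iW_i^\circ$. A piecewise integral affine map $\beta$ to a vector space is \emph{quasi-harmonic} at $W$ if there are positive integers $a_i$ with
\[
\sum_i a_i\frac{\partial\beta}{\partial\vec e_i}\in\Lin(\beta(W)).
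\]
Here $\Lin$ denotes the linear space parallel to the affine hull. The map is \emph{harmonic} at $W$ if this holds with all $a_i=1$.

\subsection{Tropical curves}
Fix dual lattices $M$ and $N$. A \emph{combinatorial type} $\Theta$ is a connected vertex-weighted graph $G$ with ordered legs, together with a slope in $N$ for each leg and each oriented edge. Reversing an edge changes the sign of its slope, and the outgoing slopes at each vertex sum to zero. All our graphs are stable. The slopes of the legs form the \emph{extended degree}.

Let $\overline M_\Theta\subseteq\RR_{\ge0}^{E(G)}\times N_\RR^{V(G)}$ be the set of pairs $(\ell,h)$ such that, for every edge $e$ from $u$ to $u'$, the vector $h(u')-h(u)$ is $\ell(e)$ times the slope of $e$. The subset $M_\Theta$ on which all $\ell(e)$ are positive consists of the \emph{parameterized tropical curves} of type $\Theta$. Any other point of $\overline M_\Theta$ represents the curve obtained by contracting the edges of length zero. The moduli space $M^{\trop}_{g,n,\nabla}$ is glued from the strata $M_{[\Theta]}=M_\Theta/\mathrm{Aut}(\Theta)$, where $\Theta$ has genus $g$, has $n$ legs of slope zero, and has remaining leg slopes $\nabla$.

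A \emph{family over a polyhedron} $W$ is a type $\Theta$ with an integral affine map $\beta\colon W\to\overline M_\Theta$ such that $\beta(W^\circ)\subseteq M_\Theta$. One restricts it to a face of $W$ by contracting the edges whose length vanishes identically on that face. A \emph{family over a complex} $\Lambda$ consists of families $(\Theta_W,\beta_W)$ over its faces, all of the same extended degree, and an isomorphism $(\Theta_{W'},\beta_{W'})|_W\simeq(\Theta_W,\beta_W)$ for each inclusion of faces $W\subset W'$. This is \cite[Definition~2.7]{CHT26}, with the lengths and positions collected into one map. The $\beta_W$ induce the \emph{moduli map} $\alpha\colon\Lambda\to M^{\trop}_{g,n,\nabla}$.

Let $\Theta=\Theta_W$. The map $\alpha$ is \emph{(quasi-)harmonic} at $W$ if its restriction to $\Star(W^\circ)$ lifts to a (quasi-)harmonic map to $M_\Theta$. It is \emph{locally combinatorially surjective} at $W$ if $\alpha(\Star(W^\circ))$ is not contained in $M_{[\Theta]}$ and meets every stratum whose closure contains $M_{[\Theta]}$.

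Suppose that $\Theta$ is weightless and $3$-valent apart from one $4$-valent vertex. Then the other types that contract to $\Theta$ are its three, possibly isomorphic, \emph{resolutions}. In each, a new edge separates the four half-edges at that vertex into two pairs. The old edges keep their slopes, and balancing determines the slope of the new one.

\subsection{Families of curves}\label{subsec:curves}
A stable marked curve over a field is \emph{split} if its normalization has smooth, geometrically irreducible components and the points above the nodes are rational. A family is split if every fiber, closed or not, is split. Let $\Mbar$ be the Deligne--Mumford stack over $K^0$ of stable curves with the given genus and number of marked points. We need two standard facts about it \cite{DM69,Knu83}.

First, the scheme of isomorphisms between two families of stable marked curves is finite over the base. Hence, over a normal variety, an isomorphism of the generic fibers extends to the families.

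The second fact is the local structure of the universal curve. Let $C$ be a stable marked curve over $k$ with dual graph $G$. Then $[C]\in\Mbar$ has an affine \'etale neighborhood $(Q,p)$ with functions $\tau_e$, for $e\in E(G)$, and sections $\rho_u$ of the universal curve, for $u\in V(G)$, such that:
\begin{enumerate}
\item[(a)] The locus of nodes is a disjoint union of subschemes $Z_e$, and $Z_e$ maps isomorphically onto $\{\tau_e=0\}\ni p$. \'Etale locally along $Z_e$, the curve is $xy=\tau_e$. The branches along $Z_e$ form a trivial double cover, whose sheets are labeled by the half-edges of $e$.
\item[(b)] For $q\in Q(k)$, these labels identify the dual graph of the fiber over $q$ with the weighted contraction of $G$ along $\{e:\tau_e(q)\ne0\}$. The point $\rho_u(q)$ is smooth, unmarked, and lies on the component given by the image of $u$.
\end{enumerate}
For (a), see also \cite[\S~2.21--2.23]{dJ96}. For (b), take $\rho_u$ through a general point of the component $u$ of $C$. The condition on geometric fibers in (b) is constructible on $Q_k$. It holds at the generizations of $p$, by the usual description of a degeneration over a discrete valuation ring. So it holds after shrinking $Q$.

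\subsection{Parameterized curves and their tropicalization}
Let $X$ be a toric variety with dense torus $\TT_N$ and monomials $x^m$, $m\in M$. A \emph{parameterized curve} is a map $f\colon C\to X$ from a smooth projective marked curve that sends all unmarked points to $\TT_N$ and avoids the orbits of codimension at least two. A \emph{family} of these is a map to $X$ from a family of smooth marked curves whose geometric fibers are parameterized curves.

For a stable parameterized curve over $K$, the tropical curve $\trop(f)$ is defined on the dual graph of the stable reduction. A node $xy=\lambda$ gives an edge of length $\nu(\lambda)$. The position of a vertex $u$ is given by $\langle h(u),m\rangle=-\nu(c)$, where $c\in K^\times$ is such that $c^{-1}f^*x^m$ is a unit at the generic point of the component $u$. The leg of a marked point $\sigma$ has slope $m\mapsto-\ord_\sigma f^*x^m$. These data form a parameterized tropical curve \cite[Lemma~2.23]{Tyo12}.

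\subsection{Strictly semistable pairs and their tropicalization}
We follow \cite[\S\S~3--4]{GRW16}. A \emph{strictly semistable pair} $(B^0,H^0)$ is an irreducible, proper, flat $K^0$-scheme with a Cartier divisor, of the following local form. Each $s\in B^0(k)$ has a Zariski neighborhood that is \'etale over
\begin{equation}\label{eq:model}
\Spec K^0[x_0,\dots,x_d]\Big/\Big(\prod_{i\in I}x_i-\lambda\Big),
\qquad 0\in I\subseteq\{0,\dots,r\},\quad r\le d,\quad 0<\nu(\lambda)<\infty.
\end{equation}
Here $x_0,\dots,x_r$ vanish at $s$, and the components of $H^0$ that meet the neighborhood are cut out by the $x_i$ with $i\le r$ and $i\notin I$. Let $B'$ be the complement of $H^0$ in the generic fiber. Locally, $B'=\{x_0\cdots x_r\ne0\}$.

The components of $H^0$ and of the special fiber divide the latter into irreducible \emph{strata}, whose closures are smooth and proper over $k$. The stratum $S$ through $s$ is locally $\{x_0=\dots=x_r=0\}$. Its polyhedron is
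\[
\Delta_S=\Big\{(y_0,\dots,y_r)\in\RR_{\ge0}^{r+1}:\sum_{i\in I}y_i=\nu(\lambda)\Big\},
\]
on which $y_1,\dots,y_r$ are integral affine coordinates. If $T$ is a stratum with $S\subseteq\overline T$, then $\overline T$ is cut out near $s$ by some of the $x_i$, at least one of them with $i\in I$. Its polyhedron $\Delta_T$ is the face of $\Delta_S$ on which the remaining $y_i$ vanish. Gluing along these faces gives the \emph{skeleton} $\Lambda$. The \emph{codimension} of the face $\Delta_S$ is $d-r=\dim S$; see Remark~\ref{rem:codim}.

The map $\trop\colon B'(K)\to\Lambda$ sends a point $\eta$ whose reduction is near $s$ to $(\nu(x_i(\eta)))_{i\le r}\in\Delta_S$. Let $B'_s\subseteq B'(K)$ be the set of points that reduce to $s$. Then $\trop(B'_s)$ is a dense subset of $\Delta_S^\circ$. Indeed, this is clear for the scheme \eqref{eq:model}, and $K^0$-points lift along \'etale maps by Hensel's lemma.

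\section{Main theorem}

\begin{thm}[{\cite[Theorem~3.1]{CHT26}}]\label{thm:main}
Let $(B^0,H^0)$ be a strictly semistable pair with skeleton $\Lambda$. Let $\cC\to B^0$ be a split family of stable marked curves that is smooth over $B'$, and let $f\colon\cC|_{B'}\to X$ be a family of parameterized curves. There is a family of parameterized tropical curves over $\Lambda$ with the following properties.
\begin{enumerate}
\item Its fiber over $\trop(\eta)$ is $\trop(f_\eta)$, for every $\eta\in B'(K)$.
\item Let $W$ be a face such that $\Theta_W$ is weightless and $3$-valent, apart from at most one $4$-valent vertex. If $W$ has codimension one (resp.\ at least two), then the moduli map $\alpha$ is harmonic (resp.\ quasi-harmonic) or locally combinatorially surjective at $W$.
\end{enumerate}
\end{thm}

In \cite[Theorem~3.1]{CHT26}, the family $\cC$ is also assumed to be pulled back from a projective scheme finite over the moduli stack. We do not need this assumption.

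\begin{rem}\label{rem:codim}
As in the proof in \cite{CHT26}, codimension is measured against $\dim B'$. This matters only if $\dim\Lambda<\dim B'$, and then it is necessary. For example, take $F=\mathbb C((t))$ and a complex elliptic curve $E$ with a point $\epsilon$ of order two. Let $B^0$ be the constant family whose fiber is the quotient of $E\times\PP^1$ by $(e,z)\mapsto(e+\epsilon,-z)$. Then $\dv(z^2-1)=H_1-2H_2$ with $H_1,H_2$ smooth, irreducible, and disjoint, and we take $H^0=H_1+H_2$. Map $(\PP^1;1,0,\infty)$ to $\PP^1$ by multiplication by $z^2-1$. The skeleton consists of two rays, on which $\alpha$ has slopes $-1$ and $2$. So $\alpha$ is only quasi-harmonic at the vertex.
\end{rem}

We first prove a balancing statement for morphisms to tori, which involves no curves. We then apply it to the moduli map.

\subsection{Tropicalization of maps to tori}

\begin{lem}\label{lem:monomial}
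Let $U$ be \'etale over the scheme \eqref{eq:model}, and let $v\in U(k)$ be a point at which $x_0,\dots,x_r$ vanish. If $\phi$ is a unit on $\{x_0\cdots x_r\ne0\}\subset U$, then
\[
\phi=c\,x_1^{n_1}\cdots x_r^{n_r}\,\varepsilon,
\]
where $c\in K^\times$, $n_i\in\ZZ$, and $\varepsilon$ is a unit in a neighborhood of $v$.
\end{lem}

\begin{proof}
Near $v$, the data are defined over the valuation ring of a finite extension of $F$. We work over this ring and localize at $v$. Now $U$ is noetherian. It is also normal, since \eqref{eq:model} is a hypersurface that is regular in codimension one. For $i\le r$, let $D_i$ be the reduced zero locus of $x_i$. It is regular if $i\in I$, and of the same form as $U$ otherwise, so it is a prime divisor. The functions $x_1,\dots,x_r$ restrict to part of a regular system of parameters on $D_0$.

A uniformizer of the base has order one along $D_0$. So, after scaling $\phi$, we may assume that $\ord_{D_0}\phi=0$. Then $\phi|_{D_0}$ is a non-zero rational function. After dividing $\phi$ by a monomial in $x_1,\dots,x_r$, we may also assume that $\phi|_{D_0}$ has order zero along $D_0\cap D_i$ for all $i\ge1$.

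At the generic point of $D_0\cap D_i$, the divisor of $\phi$ is $m_iD_i$, where $m_i=\ord_{D_i}\phi$. If $m_i\ne0$, then by normality $\phi$ or $\phi^{-1}$ is regular and vanishes at this point. This contradicts the assumption on $\phi|_{D_0}$. Hence $\dv(\phi)=0$, and $\phi$ is a unit.
\end{proof}

Let $U\to B^0$ be \'etale, and let $U'$ be the preimage of $B'$. Let $\Phi\colon U'\to\TT$ be a morphism to a torus with cocharacter lattice $L$, and write $\nu\colon\TT(K)\to L_\RR$ for the coordinatewise valuation. Suppose that $\hat s\in U(k)$ lies over a point $s$ of the stratum $S$. By Hensel's lemma, each $\eta\in B'_s$ has a unique lift $\hat\eta\in U'(K)$ that reduces to $\hat s$. Applying Lemma~\ref{lem:monomial} to the coordinates of $\Phi$, we get an integral affine map $\beta_{\hat s}\colon\Delta_S\to L_\RR$, with coordinates $\nu(c)+\sum n_iy_i$, such that
\begin{equation}\label{eq:beta}
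\beta_{\hat s}(\trop(\eta))=\nu(\Phi(\hat\eta))\qquad\text{for all }\eta\in B'_s.
\end{equation}
Since $\trop(B'_s)$ is dense, this property determines $\beta_{\hat s}$. The monomial expressions remain valid in a Zariski neighborhood of $\hat s$. Therefore
\begin{equation}\label{eq:nearby}
\beta_{\hat t}=\beta_{\hat s}|_{\Delta_T}\qquad\text{for all }\hat t\in U(k)\text{ near }\hat s,
\end{equation}
where $T$ is the stratum below $\hat t$.

\begin{prop}\label{prop:balancing}
Let $W=\Delta_S$, and suppose that the inclusion $\overline S\to B^0$ lifts to a morphism $\iota\colon\overline S\to U$. Then the maps $\beta_{\iota(t)}$, for $t\in\overline S(k)$, glue to a map $\beta$ on the union of the faces containing $W$. This map is quasi-harmonic at $W$, and it is harmonic at $W$ if $\dim S=1$.
\end{prop}

\begin{proof}
By \eqref{eq:nearby}, the map $\beta_{\iota(t)}$ is locally constant, hence constant, as $t$ moves in a stratum. The resulting maps are compatible with restriction to faces, again by \eqref{eq:nearby}. So they glue. Let $T_i$ be the strata of codimension one in $\overline S$. Their polyhedra $W_i$ are the faces of which $W$ is a facet. Set $w_i=\partial\beta/\partial\vec e_i\in L$.

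Let $\mu$ be a character of $\TT$ that vanishes on $\Lin(\beta(W))$, when viewed as a linear form. Then $\mu\circ\beta$ is constant on $W$. Scale the function $\Phi^*\mu$ to a function $\phi$ whose tropicalization is zero on $W$. By Lemma~\ref{lem:monomial}, $\phi$ is a unit along $\iota(S)$.

At a point of $T_i$, number the local coordinates $x_0,\dots,x_{r+1}$ so that $\overline S=\{x_0=\dots=x_r=0\}$. Then $x_{r+1}$ is a local equation of $T_i$ in $\overline S$, and $W$ is the facet $y_{r+1}=0$ of $W_i$. The tropicalization of $\phi$ on $W_i$ vanishes on this facet, so it equals $\mu(w_i)\,y_{r+1}$. By Lemma~\ref{lem:monomial}, $\phi$ is $x_{r+1}^{\mu(w_i)}$ times a unit. Thus $\iota^*\phi$ is a rational function on the smooth proper variety $\overline S$, and
\[
\dv(\iota^*\phi)=\sum_i\mu(w_i)\,\overline T_i.
\]

If $\dim S=1$, this divisor has degree zero. So $\mu(\sum_iw_i)=0$ for all $\mu$ as above. Since $\Lin(\beta(W))$ is a rational subspace, it contains $\sum_iw_i$, and $\beta$ is harmonic.

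In general, suppose that $\mu(w_i)\ge0$ for all $i$. Then $\iota^*\phi$ has no poles, so it is constant, and all $\mu(w_i)$ are zero. Hence, modulo $\Lin(\beta(W))$, no rational linear form is non-negative on all the $w_i$ and negative on $-\sum_iw_i$. By Farkas' lemma, $-\sum_iw_i\equiv\sum_ib_iw_i$ for some rational numbers $b_i\ge0$. Clearing denominators in $\sum_i(1+b_i)w_i\equiv0$ shows that $\beta$ is quasi-harmonic.
\end{proof}

\subsection{Proof of part (1) of Theorem~\ref{thm:main}}
The divisor of $f^*x^m$ on $\cC|_{B'}$ is an integral combination of the marked sections. Hence the extended degree of $\trop(f_\eta)$ does not depend on $\eta$.

\subsubsection*{Step 1: Lengths and positions are the valuation of a map to a torus.}
Take $C$, $G$, and $(Q,p)$ as in \S~\ref{subsec:curves}. We call the \'etale $B^0$-scheme $U=B^0\times_{\Mbar}Q$ a \emph{chart}, and pull back $\tau_e$ and $\rho_u$ to it. Over $U'$ the curves are smooth, so the $\tau_e$ are units there. The $\rho_u$ avoid the marked points, so $f\circ\rho_u$ maps $U'$ to $\TT_N$. We obtain a morphism
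\[
\Phi=\big((\tau_e)_e,\ (1/(f\circ\rho_u))_u\big)\colon U'\longrightarrow\mathbb G_m^{E(G)}\times\TT_N^{V(G)}.
\]
We claim that, whenever $\hat\eta\in U(K^0)$ lifts a point $\eta\in B'(K)$,
\begin{equation}\label{eq:represents}
\nu(\Phi(\hat\eta))\in\RR_{\ge0}^{E(G)}\times N_\RR^{V(G)}\quad\text{represents}\quad\trop(f_\eta).
\end{equation}
For the graph and the edge lengths, this is (a) and (b) of \S~\ref{subsec:curves}. For the positions, apply Lemma~\ref{lem:monomial} with $r=0$ to the stable model of $\cC_\eta$, at the reduction of $\rho_u(\hat\eta)$. Near this point, $f^*x^m$ is a constant $c$ times a unit. So its value at $\rho_u(\hat\eta)$ has valuation $\nu(c)=-\langle h(u),m\rangle$, as required.

\subsubsection*{Step 2: Each point $s\in S(k)$ defines a family $\Gamma^s$ over $\Delta_S$.}
Choose a chart with a point $\hat s$ over both $s$ and $p$, for instance by taking $C=\cC_s$. Then $G$ is the dual graph of $\cC_s$. By \eqref{eq:beta} and \eqref{eq:represents},
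\begin{equation}\label{eq:intrinsic}
\beta_{\hat s}(\trop(\eta))=\trop(f_\eta)\qquad\text{for all }\eta\in B'_s.
\end{equation}
By density, $\beta_{\hat s}$ therefore depends only on $s$. Each coordinate $\ell(e)$ of $\beta_{\hat s}$ is affine and positive on a dense set, hence positive on $\Delta_S^\circ$. For an edge $e$ from $u$ to $u'$, the slope $(h(u')-h(u))/\ell(e)$ is continuous on $\Delta_S^\circ$ and lies in $N$ on a dense set, hence is constant. We get a type $\Theta_s$ and a family $\Gamma^s=(\Theta_s,\beta_{\hat s})$ over $\Delta_S$.

\subsubsection*{Step 3: Gluing.}
Let $\hat t\in U(k)$ be near $\hat s$, and let $t\in T$ be its image in $B^0$. By \eqref{eq:beta}, \eqref{eq:nearby}, and \eqref{eq:represents}, the point $\beta_{\hat s}(\trop(\eta))$ represents $\trop(f_\eta)$ for all $\eta\in B'_t$. This is the property \eqref{eq:intrinsic} that determines $\Gamma^t$. Since \'etale maps are open, the labels of the chart thus give isomorphisms
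\begin{equation}\label{eq:glue}
\Gamma^s|_{\Delta_T}\simeq\Gamma^t\qquad\text{for all }t\text{ in a Zariski neighborhood of }s.
\end{equation}
The neighborhoods of any two points of $S$ share a point of $S$, because $S$ is irreducible. So the families $\Gamma^s$ with $s\in S(k)$ are all isomorphic, and we assign one of them to $\Delta_S$. If $\Delta_T$ is a face of $\Delta_S$, then $T$ meets every neighborhood of $s$, and \eqref{eq:glue} provides the required isomorphism over $\Delta_T$. We obtain a family over $\Lambda$, which satisfies (1) by \eqref{eq:intrinsic}.

\subsection{Proof of part (2) of Theorem~\ref{thm:main}}
Let $W=\Delta_S$ and $\Theta=\Theta_W$, and let $T_i$ and $W_i$ be as in the proof of Proposition~\ref{prop:balancing}. The fiber of $\cC$ over the generic point of $S$ has the same dual graph as a general closed fiber over $S$, namely the graph $G$ of $\Theta$. The $k$-variety
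\[
P=\prod_{u\in V(G)}\overline M_{0,\mathrm{val}(u)}
\]
is either a point or $\overline M_{0,4}\simeq\PP^1$. Gluing the universal rational curves according to $G$ gives a family of stable marked curves $\mathcal E\to P$.

The generic fiber over $S$ is split, so it is glued from projective lines at rational points. In other words, it is the pullback of $\mathcal E$ along a rational map $\xi\colon\overline S\dashrightarrow P$. Let $O\subseteq\overline S$ be the domain of $\xi$. Since $\overline S$ is smooth, $O$ contains all points of codimension one, and the first fact of \S~\ref{subsec:curves} gives
\[
\cC|_O\simeq\xi^*\mathcal E.
\]

\subsubsection*{Case 1: $\xi$ is constant.}
Then $O=\overline S$, and $\cC|_{\overline S}\simeq C\times\overline S$ for a curve $C$ over $k$. Take a chart $U$ for $C$. The trivialization defines a lift $\iota\colon\overline S\to U$ lying over $p$. Apply Proposition~\ref{prop:balancing} to the morphism $\Phi$ of Step~1. The resulting map $\beta$ is quasi-harmonic at $W$, and harmonic if $W$ has codimension one.

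Every point $\iota(t)$ lies over $p$, so it can be used in Step~2. Hence $\beta$ lifts $\alpha$ on $\Star(W^\circ)$, and all its edge lengths are positive there. No edge is contracted in passing from $W_i$ to $W$, so the type over each $W_i^\circ$ is $\Theta$. Thus $\beta\colon\Star(W^\circ)\to M_\Theta$ is the required lift.

\subsubsection*{Case 2: $\xi$ is not constant.}
Then $P=\overline M_{0,4}$. Each half-edge of an edge of $G$ defines a family of branches of nodes of $\xi^*\mathcal E$ over $O$. In a chart, the label of such a branch is locally constant. By \eqref{eq:glue}, its slope in $\Theta_t$ is therefore a locally constant function of $t\in O(k)$, and hence constant. It follows that if $\xi(t)$ is one of the three boundary points of $\overline M_{0,4}$, then $\Theta_t$ is the corresponding resolution of $\Theta$.

A non-constant rational function on a smooth proper variety takes each value along some prime divisor. Given a boundary point, choose a general point $t$ of such a divisor for $\xi$. Then $t$ lies in $O$, and in $S$ or some $T_i$. The curve $\cC_t$ has one more node than the curves over $S$, so $t\in T_i$. Thus each of the three resolutions of $\Theta$ is the type over some $W_i^\circ$, and $\alpha$ is locally combinatorially surjective at $W$. \qed

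\begin{thebibliography}{CCUW20}

\bibitem[ACGS20]{ACGS}
D.~Abramovich, Q.~Chen, M.~Gross, and B.~Siebert, \emph{Decomposition of degenerate Gromov--Witten invariants}, Compos. Math. \textbf{156} (2020), 2020--2075.

\bibitem[ACP15]{ACP15}
D.~Abramovich, L.~Caporaso, and S.~Payne, \emph{The tropicalization of the moduli space of curves}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{48} (2015), 765--809.

\bibitem[CCUW20]{CCUW}
R.~Cavalieri, M.~Chan, M.~Ulirsch, and J.~Wise, \emph{A moduli stack of tropical curves}, Forum Math. Sigma \textbf{8} (2020), e23.

\bibitem[CG24]{CG24}
R.~Cavalieri and A.~Gross, \emph{Tropicalization of $\psi$ classes}, arXiv:2412.02817.

\bibitem[CHT23]{CHT23}
K.~Christ, X.~He, and I.~Tyomkin, \emph{On the Severi problem in arbitrary characteristic}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{137} (2023), 1--45.

\bibitem[CHT26]{CHT26}
K.~Christ, X.~He, and I.~Tyomkin, \emph{Balancing properties of tropical moduli maps}, Bull. Lond. Math. Soc. \textbf{58} (2026), no.~2, e70297. Numbering as in arXiv:2403.15686.

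\bibitem[dJ96]{dJ96}
A.~J. de~Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{83} (1996), 51--93.

\bibitem[DM69]{DM69}
P.~Deligne and D.~Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{36} (1969), 75--109.

\bibitem[GJR21]{GJR21}
W.~Gubler, P.~Jell, and J.~Rabinoff, \emph{Forms on Berkovich spaces based on harmonic tropicalizations}, arXiv:2111.05741.

\bibitem[GRW16]{GRW16}
W.~Gubler, J.~Rabinoff, and A.~Werner, \emph{Skeletons and tropicalizations}, Adv. Math. \textbf{294} (2016), 150--215.

\bibitem[Gub07]{Gub07}
W.~Gubler, \emph{Tropical varieties for non-archimedean analytic spaces}, Invent. Math. \textbf{169} (2007), 321--376.

\bibitem[Knu83]{Knu83}
F.~F. Knudsen, \emph{The projectivity of the moduli space of stable curves, II: The stacks $M_{g,n}$}, Math. Scand. \textbf{52} (1983), 161--199.

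\bibitem[Mik05]{Mik05}
G.~Mikhalkin, \emph{Enumerative tropical algebraic geometry in $\RR^2$}, J. Amer. Math. Soc. \textbf{18} (2005), 313--377.

\bibitem[Sti15]{Sti15}
E.~Stiemke, \emph{\"Uber positive L\"osungen homogener linearer Gleichungen}, Math. Ann. \textbf{76} (1915), 340--342.

\bibitem[Tyo12]{Tyo12}
I.~Tyomkin, \emph{Tropical geometry and correspondence theorems via toric stacks}, Math. Ann. \textbf{353} (2012), 945--995.

\end{thebibliography}

\end{document}
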